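# Detecting a Random Walk on a Graph: The Error Exponent from Blocks of Bounded Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker moves on a graph according to a known Markov chain and adds $\beta$ to a standard Gaussian measurement at its current node. Agaskar and Lu gave a lower bound on the error exponent $\eta$ of the best test for its presence. Their bound is the first of a sequence of lower bounds $\eta_n$, where $\eta_n$ is computed from $n$ steps of the walk. We prove converses to these bounds that do not depend on the size of the graph. Every vertex-transitive chain satisfies $\eta-\eta_n\le C\beta(1+\beta)(\log n)/\sqrt n$ with an absolute constant $C$, and this rate is optimal up to the logarithm. The limiting exponent and detection threshold of large transitive graphs follow. On arbitrary undirected graphs of bounded degree, blocks of bounded length still decide whether $\eta$ stays away from zero. Examples show that transitivity cannot be dropped from the first result, nor boundedness from the second.

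**Index Terms:** Detecting random walks, error exponent, Lyapunov exponent, directed polymers, fractional moments, hypercontractivity.

## I. Introduction

Imagine a network in which every node reports one noisy number at each tick of a clock. We must decide whether the reports are pure noise, or whether a hidden walker is raising the mean wherever it happens to be. Its transition probabilities are known, but its path is not. With the false alarm probability held fixed, the best test misses the walker with a probability that decays exponentially in the observation time. The decay rate is the error exponent $\eta$.

Agaskar and Lu [1] identified $\eta$ with a Lyapunov exponent and bounded it from below. Their bound is positive exactly when the signal-to-noise ratio $\beta^2$ exceeds twice the entropy rate $H$ of the walk. Their simulations suggested that on large graphs it is close to the truth. We ask what the exponent of a large graph actually is, and how much of the graph one must examine to find it.

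### A. Related and Prior Work

The bound in [1] treats the noise collected along different paths as independent. Bajović, Moura and Vukobratović [2] extended it to sensors of unequal quality. They also survey earlier detectability results for lattices. Neither paper proves a matching upper bound.

The likelihood ratio is the partition function of a directed polymer. In that setting Cook and Derrida [3] proposed keeping the correlations within blocks of $n$ steps. Comets and Vargas [4] proved on $\mathbb Z^d$ that this gives bounds, that the bounds improve strictly, and that they converge. Theorem 1 below adapts their arguments to finite chains.

Their convergence proof pays for the number of nodes reachable in $n$ steps. It therefore gives no convergence uniform in the graph size when that number grows exponentially, as it does on expanders. The finite-volume criterion of Junk and Lacoin [5] also rests on polynomial growth. Cosco, Seroussi and Zeitouni [6] give sufficient conditions for the various phases on general infinite graphs. We know of no earlier size-free converse without a growth assumption.

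Our proofs borrow three ideas. The first is the link between free energy and localization of the path [5], [7]. The second is Talagrand's transport inequality [8]. The third is the use of hypercontractivity and symmetry to reduce a variance [9], [10], in the semigroup form of [11].

### B. Contributions

1. In Section III-A we place the bound of [1] at the start of a sequence $\eta_n$, and we identify when $\eta_n$ improves on it strictly.

2. Our main result, Theorem 2, says that for vertex-transitive chains $\eta_n$ is within $O((\log n)/\sqrt n)$ of $\eta$. The error does not depend on the number of nodes, the degree or the transition probabilities. Corollary 1 deduces the exact limiting threshold and says when the bound of [1] is asymptotically exact.

3. Theorem 3 drops transitivity. On undirected graphs of bounded degree, if $\eta$ stays away from zero then so does $\eta_n$, for a block length independent of the graph.

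4. Proposition 1 shows that the rates and the hypotheses are close to the best possible.

Section IV explains the ideas and Section V gives the proofs. Two lemmas and the examples are deferred to the Appendix.

## II. Problem Formulation

Let $P$ be an irreducible, aperiodic transition matrix on a set $V$ of $M\ge2$ nodes, with stationary law $\pi$ and entropy rate $H$. Fix $\beta>0$. At time $t$ we observe $y_t\in\mathbb R^V$.

- Under $\mathcal H_0$, the entries $y_t(v)$ are independent standard Gaussians.
- Under $\mathcal H_1$, a stationary chain $X_0,X_1,\dots$ is drawn from $P$, and $\beta$ is added to each $y_t(X_t)$.

We write $\mathbb P,\mathbb E$ for $\mathcal H_0$ and $\mathbb P_1,\mathbb E_1$ for $\mathcal H_1$. Put
$$D_t=\operatorname{diag}\big(e^{\beta y_t(v)-\beta^2/2}\big)_{v\in V},\qquad Z_{s,t}=PD_{s+1}\cdots PD_t,\qquad Z_n=Z_{0,n}.$$
The entry $Z_n(x,z)$ is the sum, over paths from $x$ to $z$, of the weights $W(X)=\prod_{t=1}^nP(X_{t-1},X_t)D_t(X_t)$. For any nonnegative function $f$ of the path and the data,
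$$\mathbb E_1[f\mid X_0=x]=\mathbb E\sum_{X:X_0=x}W(X)f.$$
By [1, Section III],
$$\eta=-\lim_{N\to\infty}\frac1N\,\mathbb E\log \mathbf 1^TZ_N\mathbf 1,\qquad 0\le\eta\le\beta^2/2. \tag{1}$$
Some power of $P$ is positive, so the limit is unchanged if $\mathbf 1^TZ_N\mathbf 1$ is replaced by $Z_N(x,x)$. Repeating a closed walk $x_0,\dots,x_k=x_0$ many times gives
$$\sum_{i=1}^k\mathbb E\log Z_n(x_{i-1},x_i)\le-kn\eta. \tag{2}$$

We write $\rho$ for spectral radius, $\mathsf H$ for Shannon entropy and $\mathrm{KL}$ for relative entropy. We also use $\|a\|_r=(\sum_v a(v)^r)^{1/r}$ for $r<1$. Three standard Gaussian facts are needed.

**(G1) Concentration [12].** If $f$ is $\sigma$-Lipschitz, then $\mathbb Ee^{qf}\le e^{q\mathbb Ef+q^2\sigma^2/2}$, and $\mathbb P(f\ge\mathbb Ef+x)\le e^{-x^2/2\sigma^2}$ for $x\ge0$. We apply this to the logarithm of a positive combination of $n$-step path weights, or of an $\ell^r$ norm of such combinations. Its gradient in each $y_t$ is $\beta$ times a probability vector, so $\sigma=\beta\sqrt n$.

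**(G2) Transport [8].** Suppose $y=(y_1,\dots,y_m)$ has law $Q_y$ with $\mathrm{KL}(Q_y\|\mathbb P)<\infty$. Then there is a standard Gaussian $y'$ such that each $y'_j$ is a function of $y_{\le j}$, and
$$E\sum_j\|y_j-y_j'\|_2^2\le2\,\mathrm{KL}(Q_y\|\mathbb P).$$
It is obtained by applying the increasing rearrangement to the successive conditional laws of the coordinates, in time order.

**(G3) Hypercontractivity [11], [13].** For smooth $g$ with square-integrable gradient,
$$\operatorname{Var}g\le2\int_0^\infty e^{-2\tau}\sum_i\|\partial_ig\|_{L^{p(\tau)}}^2\,d\tau,\qquad p(\tau)=1+e^{-2\tau}.$$

## III. The Error Exponent and Its Block Bounds

### A. Bounds for every chain

For $0<\theta\le1$, let $A_n(\theta)$ be the matrix with entries $\mathbb E[Z_n(x,z)^\theta]$. Define
$$\eta_n=\sup_{0<\theta\le1}\ -\frac1{n\theta}\log\rho(A_n(\theta)).$$
Taking $\theta=1$ shows that $\eta_n\ge0$.

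Let $\lambda_\theta$ be the spectral radius of the entrywise $\theta$th power of $P$. Then $\eta_1=\sup_\theta\{(1-\theta)\beta^2/2-\theta^{-1}\log\lambda_\theta\}$. Setting the derivative to zero gives the parametrization in [1, Proposition 7], so $\eta_1$ is the Agaskar–Lu bound.

We also need the uncertainty about the path that remains once the data and both endpoints are known. Under $\mathcal H_1$, put
$$h_n(\beta)=\tfrac1n\,\mathsf H(X_1,\dots,X_{n-1}\mid X_0,X_n,y_1,\dots,y_n).$$

**Theorem 1.** For every chain and every $n\ge1$:

(a) $\eta_1\le\eta_n\le\eta\le\eta_n+\beta\sqrt{2(\log M)/n}$.

(b) $\eta_n>0$ if and only if $\beta^2>2(H-h_n(\beta))$.

(c) If two distinct allowed paths of length $n$ have the same endpoints, then $h_n>0$, and $\eta_n>\eta_1$ whenever $\beta^2\ge2H$. Otherwise $\eta_n=\eta_1$.

*Proof.* (a) Subadditivity of $x\mapsto x^\theta$ gives $A_{m+n}\le A_mA_n$ entrywise, so $\eta_n\ge\eta_1$. With Jensen's inequality it also gives $\theta\,\mathbb E\log\mathbf 1^TZ_{kn}\mathbf 1\le\log\mathbf 1^TA_n^k\mathbf 1$, so $\eta\ge\eta_n$.

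By (G1) and (2), $\operatorname{tr}A_n^k\le M^k\exp(-kn\theta\eta+kn\theta^2\beta^2/2)$. Since $A_n$ is primitive, it follows that
$$\eta-\eta_n\le\frac{\log M}{n\theta}+\frac{\theta\beta^2}2.$$
Take $\theta=\sqrt{2\log M/(n\beta^2)}$. If this exceeds $1$, the claim follows from (1).

(b) The function $\log\rho(A_n(\theta))$ is smooth and convex, and it vanishes at $\theta=1$. So $\eta_n>0$ exactly when its derivative at $1$ is positive. That derivative is
$$\sum_{x,z}\pi(x)\,\mathbb E[Z_n(x,z)\log Z_n(x,z)]=\mathbb E_1\log Z_n(X_0,X_n).$$
Given the endpoints and the data, the path has law $W(X)/Z_n(X_0,X_n)$. Hence the derivative equals $\mathbb E_1\log W+nh_n=n(\beta^2/2-H+h_n)$.

(c) If there is no such pair of paths, then $A_n=A_1^n$. If there is one, then $h_n>0$, and (b) settles the case $\beta^2=2H$. For $\beta^2>2H$ the supremum defining $\eta_1$ is attained at some $\theta\in(0,1)$, because $\lambda_0>1$. At this $\theta$, the inequality $A_n\le A_1^n$ is strict in some entry. The Perron–Frobenius theorem then gives $\rho(A_n)<\rho(A_1)^n$. ∎

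### B. Converses independent of the graph size

Theorem 1(a) is useful only when $n$ is large compared with $\log M$. Our main result removes this requirement.

Call $P$ *vertex-transitive* if the permutations of $V$ that preserve $P$ act transitively. Examples are random walks on finite groups, with any step distribution, and simple random walks on vertex-transitive graphs.

**Theorem 2.** There is an absolute constant $C$ such that, for every vertex-transitive chain, every $\beta>0$ and every $n\ge2$,
$$\eta_n\le\eta\le\eta_n+C\beta(1+\beta)\frac{\log n}{\sqrt n}.$$

For these chains $\rho(A_n(\theta))=\sum_z\mathbb EZ_n(o,z)^\theta$ for any node $o$. Thus $\eta_n$ involves only the nodes within $n$ steps of $o$.

**Corollary 1.** Let $P_k$ be vertex-transitive chains. Suppose that, for each $n$, the weighted graph explored in $n$ steps from a node is eventually independent of $k$, up to isomorphism. Write $H,\eta_n^*,h_n^*$ for the eventual values. Then $\eta(P_k)$ converges to $\eta^*=\sup_n\eta_n^*$, and
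$$\eta^*>0\quad\Longleftrightarrow\quad\beta^2>2\Big(H-\sup_nh_n^*(\beta)\Big).$$
If in the limiting graph distinct paths of equal length from a node always end at distinct nodes, then $\eta^*=\eta_1^*$ for all $\beta$. Otherwise $\eta^*>\eta_1^*$ for all $\beta^2\ge2H$, and $\eta^*>0$ for some $\beta^2<2H$.

*Proof.* Let $k\to\infty$ and then $n\to\infty$ in Theorem 2. The remaining claims follow from Theorem 1(b,c) and the continuity of $h_n$ in $\beta$. ∎

On an undirected graph of degree at least two, a walker can return in two steps through different neighbors. So the limiting threshold of such a sequence is strictly below $2H$, however large the girth.

Next we drop transitivity. Call $P$ *$K$-bounded* if it is reversible, its nonzero entries are at least $1/K$, and $\pi(x)\le K\pi(z)$ for all $x,z$. Simple random walk on a connected, non-bipartite graph of maximum degree $K$ is an example.

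**Theorem 3.** Given $\beta,\varepsilon>0$ and $K\ge2$, there are $\delta>0$ and $n_0$ such that every $K$-bounded chain with $\eta\ge\varepsilon$ has $\eta_n\ge\delta$ for all $n\ge n_0$.

Consequently, along any sequence of $K$-bounded chains, $\eta\to0$ if and only if $\eta_n\to0$ for each fixed $n$.

**Proposition 1.** Fix $\beta>0$. There are $c>0$ and $K$, depending only on $\beta$, with the following properties.

(a) For each $M\ge2$ there is a reversible chain on $M$ nodes with $\eta\ge c$ and
$$\eta-\eta_n\ge c\min\{1,\sqrt{(\log M)/n}\}\quad\text{for all }n\ge2.$$
It has $\eta_n=0$ when $\log(M-1)\ge n\beta^2$. For $M=2$ it is vertex-transitive.

(b) For each $n$ there is a $K$-bounded chain with $\eta-\eta_n\ge c$.

*Proof.* See Appendix C. ∎

Part (a) shows that the error in Theorem 1(a) has the right order and that $n^{-1/2}$ cannot be improved in Theorem 2. It also shows that reversibility alone does not suffice in Theorem 3. Part (b) shows that Theorem 2 does not extend to $K$-bounded chains.

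## IV. Main Ideas and Roadmap to the Technical Results

This section is informal and is not used in the proofs.

Let $F_n$ be row $o$ of $Z_n$. The exponent describes the typical size of $\|F_n\|_1$, whereas $\eta_n$ describes $\mathbb E\|F_n\|_\theta^\theta$. The two norms can differ exponentially, because $F_n$ can be spread over exponentially many nodes. We look for a value of $\theta$ at which this does not happen.

The growth rate $\psi(\theta)$ of $(\mathbb E\|F_n\|_1^\theta)^{1/\theta}$ rises from $-\eta$ to $0$ as $\theta$ goes from $0$ to $1$. We choose $\theta$ just after the rise begins, so that $\psi(\theta)$ is close to $-\eta$ but exceeds $\psi(\theta/2)$. The $\theta$th moment then profits from rare, favorable stretches of data. Lemma 2 shows that these stretches can be taken to be short.

Now suppose $F_n$ were widely spread. Some of the nodes carrying it would meet a favorable stretch without any luck being needed. Lemma 3 makes this precise. The moment of order $\theta/2$ would then grow faster than $\psi(\theta/2)$ allows. So $F_n$ is not widely spread, and a second use of Lemma 2 carries this conclusion from order $\theta/2$ to order $\theta$.

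Theorem 3 has a separate proof. If $\eta\ge\varepsilon$, a window in which the walker accumulates little evidence in either time direction is exponentially unlikely. Every long stretch with little total evidence contains such a window.

## V. Rigorous Derivation

In Sections V-A to V-C the chain is vertex-transitive, hence doubly stochastic. The reversed chain $P^T$ is also vertex-transitive, and its quantities carry a check mark. Let $F_m$ be row $o$ of $Z_m$, and put
$$U_m(q,r)=\mathbb E\|F_m\|_r^q,\qquad b=\theta^2\beta^2.$$
Then $U_0=1$ and $\rho(A_n(\theta))=U_n(\theta,\theta)$.

### A. Growth rates of moments

**Lemma 1.** For $0<q\le1$, the limit $\psi(q)=\lim_m(mq)^{-1}\log U_m(q,1)$ exists, and $U_m(q,1)\le e^{mq\psi(q)}$. The function $\psi$ is the same for $P$ and $P^T$. It is continuous and nondecreasing, with $\psi(1)=0$ and
$$-\eta\le\psi(q)\le-\eta+q\beta^2/2. \tag{3}$$

*Proof.* The ratio $\|F_{m+n}\|_1/\|F_m\|_1$ is a convex combination of row sums of $Z_{m,m+n}$, with weights independent of that matrix. Concavity and transitivity give $U_{m+n}(q,1)\ge U_m(q,1)U_n(q,1)$. So the limit exists and is a supremum.

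Also $U_m(q,1)\le\mathbb E(\mathbf 1^TZ_m\mathbf 1)^q\le MU_m(q,1)$. Transposing $\mathbf 1^TZ_m\mathbf 1=\mathbf 1^TD_1P\cdots PD_m\mathbf 1$ shows that its law is the same for $P^T$. Jensen's inequality and (G1) give (3) and monotonicity.

Since $q\psi(q)$ is convex, $\psi$ is continuous on $(0,1)$. It is left-continuous at $1$ because it is a nondecreasing supremum of continuous functions. ∎

### B. Cutting and spreading

The first lemma cuts a time interval so that the piece containing a prescribed time $\ell$ is charged only a moment of order $\theta/2$.

**Lemma 2 (Cutting).** Let $0<\theta\le r\le1$, $0<\gamma\le1$ and $1\le\ell\le L$. There are integers $0\le s\le\ell\le t\le L$ such that
$$U_L(\theta,r)\le\Big(\frac{4t}\gamma\Big)^{12}e^{b(1+\gamma t)/2}\,U_s(\theta,1)\times\begin{cases}U_{t-s}(\theta/2,1)^2\,U_{L-t}(\theta,r),&t<L,\\ U_{L-s}(\theta/2,r)^2,&t=L.\end{cases}$$

*Proof.* See Appendix A. ∎

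The second lemma says that a widely spread vector achieves, at order $\theta/2$, the growth that the reversed chain achieves at order $\theta$.

**Lemma 3 (Spreading).** Let $0<\theta\le1$, $s\ge1$, $G=D_1P\cdots D_sP$ and $N_0=4e^{2bs}/\theta$. If a deterministic nonnegative row vector $a$ satisfies $\|a\|_\theta^\theta\ge N_0\|a\|_\infty^\theta$, then
$$\mathbb E\|aG\|_\theta^{\theta/2}\ge\tfrac12\,\check U_s(\theta,1)^{1/2}\,\|a\|_\theta^{\theta/2}.$$

*Proof.* See Appendix B. ∎

### C. Proof of Theorem 2

Put $\Delta=\beta(1+\beta)/\sqrt n$ and $k=\lceil\log_2n\rceil$. We may assume $\eta>(k+1)\Delta$, since otherwise $\eta_n\ge0$ suffices.

*Step 1: choosing $\theta$.* By Lemma 1 there is $\theta_0$ with $\psi(\theta_0)=-\eta+(k+1)\Delta$. By (3), $\psi(2^{-k}\theta_0)\le-\eta+\Delta$. Hence some $\theta=2^{-j}\theta_0$ satisfies
$$\psi(\theta)\le-\eta+(k+1)\Delta,\qquad \chi:=\psi(\theta/2)\le\psi(\theta)-\Delta. \tag{4}$$
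Inequality (3) now forces $\theta\ge2\Delta/\beta^2$. In particular,
$$\theta\ge2/\sqrt n,\qquad\theta\Delta\ge2/n,\qquad1/(n\theta)\le\Delta. \tag{5}$$

*Step 2: a short favorable block.* Let $\ell=\lceil C_1(\log n+b)/(\theta\Delta)\rceil$, where $C_1$ is a large absolute constant. Write $u_m=\check U_m(\theta,1)$. We claim that
$$u_s\ge16\,e^{s\theta\chi}\quad\text{for some }1\le s\le\ell. \tag{6}$$

The sequence $u_me^{-m\theta(\psi(\theta)-\Delta/4)}$ tends to infinity, so it attains a running maximum at some $L>\ell$. By (4),
$$u_{L-t}\le u_Le^{-t\theta(\chi+3\Delta/4)}\quad\text{for }0\le t\le L.$$
Apply Lemma 2 to $P^T$ with $r=1$ and $\gamma=1/(2\sqrt n)$. Here $b\gamma/2\le\theta\Delta/4$, and Lemma 1 gives $\check U_m(\theta/2,1)^2\le e^{m\theta\chi}$. So for some $s\le\ell\le t\le L$,
$$u_L\le(8t\sqrt n)^{12}\,e^{b/2+t\theta\Delta/4}\,u_s\,e^{(t-s)\theta\chi}\,u_Le^{-t\theta(\chi+3\Delta/4)}.$$
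Put $x=t\theta\Delta\ge C_1(\log n+b)$. By (5), $t\le nx/2$. Therefore
$$u_se^{-s\theta\chi}\ge e^{(x-b)/2}(4xn^{3/2})^{-12}\ge16$$
when $C_1$ is large enough. Since $u_0=1$, we have $s\ge1$. This proves (6).

*Step 3: bounding the spread.* Let $a_m=F_mP$. Double stochasticity gives $\|a_m\|_1=\|F_m\|_1$ and, by concavity, $\|a_m\|_\theta\ge\|F_m\|_\theta$. Define
$$f_m=e^{-m\theta\chi/2}\,\mathbb E\|a_m\|_\theta^{\theta/2}.$$
Take $s$ from (6). Then $a_{m+s}=a_mG'$, where $G'$ is a copy of $G$ independent of $a_m$. There are two cases.

- If $a_m$ meets the hypothesis of Lemma 3, the conditional mean of $\|a_{m+s}\|_\theta^{\theta/2}$ is at least $2e^{s\theta\chi/2}\|a_m\|_\theta^{\theta/2}$.
- If it does not, then $\|a_m\|_\theta^{\theta/2}\le\sqrt{N_0}\,\|F_m\|_1^{\theta/2}$.

Taking expectations and using Lemma 1, we get
$$f_m\le\sqrt{N_0}+\tfrac12f_{m+s}.$$
The sequence $f_m$ is bounded by $\sqrt M$, because $\|a\|_\theta^\theta\le M\|a\|_1^\theta$. Its supremum is therefore at most $2\sqrt{N_0}$, and $M$ disappears. Thus
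$$U_m(\theta/2,\theta)^2\le16\,\theta^{-1}e^{2b\ell}e^{m\theta\chi}\quad\text{for all }m\ge0. \tag{7}$$

*Step 4: returning to order $\theta$.* Apply Lemma 2 to $P$ with $r=\theta$ and $\gamma=1/n$, taking both of its time parameters equal to $n$. With Lemma 1 and (7), this gives
$$U_n(\theta,\theta)\le(2n)^{24}e^b\cdot16\,\theta^{-1}e^{2b\ell}e^{n\theta\psi(\theta)}.$$
By (4),
$$\eta-\eta_n\le(k+1)\Delta+\frac{24\log(2n)+\log(16/\theta)}{n\theta}+\frac{3b\ell}{n\theta}.$$
The middle term is $O(\Delta\log n)$ by (5). For the last term,
$$\frac{b\ell}{n\theta}\le\frac{\beta^2}n+\frac{C_1\beta^2(\log n+\beta^2)}{n\Delta}\le\Delta+C_1\Delta(\log n+1).$$
All constants are absolute, so the theorem follows. ∎

### D. Proof of Theorem 3

Let $P$ be $K$-bounded with $\eta\ge\varepsilon$. Constants in this proof depend only on $\beta,\varepsilon,K$. Choose $0<\alpha\le\log K$ with $\alpha+\beta\sqrt{8\alpha}<\varepsilon$.

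For $i<j$, put $\hat Z_{i,j}=Z_{i,j-1}P$ and
$$S_{i,j}=\log\hat Z_{i,j}(X_i,X_j)+\tfrac12\log\frac{\pi(X_i)}{\pi(X_j)},\qquad g_k=\log D_k(X_k).$$
Under $\mathbb P_1$, the $g_k$ are independent $\mathcal N(\beta^2/2,\beta^2)$ variables, independent of the path. Matrix multiplication gives the first inequality below. The second follows from it, because reversibility gives $S_{k,k+1}\ge-\log K$:
$$S_{i,j}\ge S_{i,k}+g_k+S_{k,j}\ \ (i<k<j),\qquad S_{i,j}\ge-(j-i)\log K+\sum_{i<k<j}g_k. \tag{8}$$

Call a window $[i,j]$ *quiet* if $S_{i,k}\le\alpha(j-i)$ for $i<k\le j$, and $S_{k,j}\le\alpha(j-i)$ for $i\le k<j$. Let
$$B_m(x,z)=\mathbb P_1([0,m]\text{ is quiet},\,X_m=z\mid X_0=x).$$
Reversing the path and the data $y_1,\dots,y_{m-1}$ preserves $\mathbb P_1$ and exchanges $S_{i,j}$ with $S_{m-j,m-i}$. So $B_m$ is self-adjoint on $L^2(\pi)$, and its operator norm is $\|B_m\|=\rho(B_m)$.

*Step 1: quiet windows are rare.* We show that $\|B_m\|<e^{-\alpha m}$ for all $m\ge m_0$.

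Fix $x$. Let $N_k$ be the total weight of the $k$-step paths from $x$ that satisfy $\hat Z_{0,j}(x,X_j)\le\sqrt Ke^{\alpha m}$ for all $j\le k$. Then $N_k=\sum_vw_vD_k(v)$, where the $w_v$ depend only on $y_{<k}$ and satisfy
$$w_v\le\sqrt Ke^{\alpha m},\qquad\sum_vw_v\le N_{k-1}.$$
Hence $\mathbb EN_k\le1$ and $\mathbb EN_k^2\le\mathbb EN_{k-1}^2+e^{\beta^2}\sqrt Ke^{\alpha m}$. It follows that $\mathbb EN_m^2\le e^{2\alpha m}$ for $m\ge m_0$. Every quiet path is counted in $N_m$.

Let $T_k\le\mathbf 1^TZ_{km}\mathbf 1$ be the total weight of the paths that are quiet on each of $k$ consecutive windows of length $m$. Then $\mathbb ET_k=\mathbf 1^TB_m^k\mathbf 1\ge\rho(B_m)^k$. Minkowski's inequality, applied one window at a time, gives $\mathbb ET_k^2\le M^2e^{2\alpha mk}$.

If $\rho(B_m)\ge e^{-\alpha m}$, the Paley–Zygmund inequality yields
$$\mathbb P\big(\mathbf 1^TZ_{km}\mathbf 1\ge\tfrac12e^{-\alpha mk}\big)\ge\frac{e^{-4\alpha mk}}{4M^2}.$$
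Letting $k\to\infty$ and comparing with (1) and (G1) gives $\eta\le\alpha+\beta\sqrt{8\alpha}$. This contradicts the choice of $\alpha$.

*Step 2: finding a quiet window.* Put $c=\alpha/(4\log K)$, $R=\lceil1/(2c)\rceil$ and $\kappa=\alpha c^R/4$. Suppose that $S_{0,n}\le\kappa n$, and that every sum of consecutive terms among $g_1,\dots,g_{n-1}$ is at least $-\kappa n$. We claim that $[0,n]$ contains a quiet window of length at least $c^Rn$.

Assume not. Starting from $I_0=[0,n]$, we construct nested windows $I_r$ whose lengths $m_r$ satisfy
$$m_r\ge c^rn,\qquad S_{I_r}\le\kappa n-r\alpha m_r/2.$$
For $r\le R$ we have $\kappa n\le\alpha m_r/4$. Since $I_r$ is not quiet, some proper initial or final piece of it has $S>\alpha m_r$. Let $I_{r+1}$ be the complementary piece. By (8),
$$-m_{r+1}\log K-\kappa n\le S_{I_{r+1}}\le S_{I_r}-\alpha m_r+\kappa n\le-(r+1)\alpha m_r/2.$$
Thus $m_{r+1}\ge(2r+1)c\,m_r$, and the construction continues. At $r=R$ it gives $m_{R+1}>m_R$, which is impossible.

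*Step 3: the fractional moment.* Let $B(x,z)=\mathbb P_1(S_{0,n}\le\kappa n,\,X_n=z\mid X_0=x)$. Step 2 and a Gaussian tail bound give, entrywise,
$$B\le n^2e^{-\kappa^2n/2\beta^2}P^n+\sum_{m\ge c^Rn}\ \sum_{i=0}^{n-m}P^iB_mP^{n-i-m}.$$
By Step 1, there is $c_1>0$ such that $\|B\|\le e^{-2c_1n}$ for all large $n$.

Put $\gamma=\min\{1/2,\,c_1/(4\log K)\}$. Since $\mathbb ED_n(z)^{1-\gamma}\le1$,
$$A_n(1-\gamma)(x,z)\le\mathbb E\hat Z_{0,n}(x,z)^{1-\gamma}\le\sqrt K\,\mathbb E_1\big[e^{-\gamma S_{0,n}};\,X_n=z\mid X_0=x\big].$$
For every real $S$,
$$e^{-\gamma S}\le e^{-\gamma\kappa n}+e^{c_1n}1_{\{S\le\kappa n\}}+e^{-c_1n}e^{-2\gamma S}.$$
Also $\mathbb E_1e^{-2\gamma g_k}\le1$, so (8) gives $\mathbb E_1[e^{-2\gamma S_{0,n}}\mid X]\le K^{2\gamma n}$. Taking operator norms,
$$\rho(A_n(1-\gamma))\le\sqrt K\big(e^{-\gamma\kappa n}+e^{-c_1n}+e^{-c_1n/2}\big).$$
Hence $\eta_n$ is bounded below by a positive constant for all large $n$. ∎

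## VI. Conclusions

The table records what the block bounds determine uniformly in the size of the graph.

| Class of chains | Value of $\eta$ | Whether $\eta$ stays away from $0$ |
|---|---|---|
| Vertex-transitive | Yes (Theorem 2) | Yes (Theorem 2) |
| $K$-bounded | No (Proposition 1(b)) | Yes (Theorem 3) |
| All reversible | No (Proposition 1(a)) | No (Proposition 1(a)) |

For large transitive graphs, the correct test compares $\beta^2$ with twice the entropy rate after subtracting the uncertainty that survives the data and the endpoints. We have not decided whether the factor $\log n$ in Theorem 2 is needed. The constants in Theorem 3 are poor, and both proofs use the Gaussian form of the noise.

## Appendix

### A. Proof of Lemma 2

*A variational functional.* Let $Q$ be a joint law of an allowed path $X=(X_0,\dots,X_m)$ and data $y=(y_1,\dots,y_m)$. Assume its data marginal $Q_y$ has finite relative entropy with respect to $\mathbb P$. Define
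$$J_r(Q)=\theta\Big[E_Q\log W+\mathsf H(X\mid y)+\big(\tfrac1r-1\big)\mathsf H(X_m\mid y)\Big]-\mathrm{KL}(Q_y\|\mathbb P).$$

Fix a set $S\subset V$ and the data. Let $f=\mathbf 1_S^TZ_m$. Then $\mu(X)=W(X)f(X_m)^{r-1}/\|f\|_r^r$ is a law on paths starting in $S$. Let $\nu$ be any other law on allowed paths starting in $S$, and denote endpoint laws by $\nu_m,\mu_m$. Expanding the relative entropies gives
$$E_\nu\log W+\mathsf H(\nu)+\big(\tfrac1r-1\big)\mathsf H(\nu_m)=\log\|f\|_r-\mathrm{KL}(\nu\|\mu)-\big(\tfrac1r-1\big)\mathrm{KL}(\nu_m\|\mu_m). \tag{9}$$
The total subtracted on the right lies between $0$ and $\mathrm{KL}(\nu\|\mu)/r$. Subadditivity also gives $\mathbb E\|f\|_r^q\le|S|\,U_m(q,r)$ for $q\le r$.

Suppose that $X_0\in S$ under $Q$, and put $p_j(v)=Q(X_j=v\mid y_{\le j})$. We claim two bounds:
$$J_r(Q)\le\log\big(|S|\,U_m(\theta,r)\big), \tag{10}$$
$$J_r(Q)\le2\log\big(|S|\,U_m(\theta/2,r)\big)+\frac b2\sum_{j=1}^mE_Q\|p_j\|_2^2. \tag{11}$$

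Bound (10) follows from (9) and the inequality $E_Q\phi-\mathrm{KL}(Q_y\|\mathbb P)\le\log\mathbb Ee^\phi$.

For (11), take $y'$ from (G2) and put $d_j=y_j-y_j'$. Replacing $y$ by $y'$ decreases $\log W$ by $\beta\sum_jd_j(X_j)$. Apply (9) with data $y'$, taking $\nu$ to be the law of $X$ given $y$. Since $d_j$ is a function of $y_{\le j}$, we get
$$J_r(Q)\le\theta\,\mathbb E\log\|f\|_r+\sum_jE_Q\big[\theta\beta\langle d_j,p_j\rangle-\tfrac12\|d_j\|_2^2\big].$$
Each bracket is at most $\frac b2\|p_j\|_2^2$. By Jensen's inequality the first term is at most $2\log\mathbb E\|f\|_r^{\theta/2}$. This proves (11).

*Choosing the cuts.* Now take $m=L$ and $S=\{o\}$, and let
$$Q(X,dy)=\frac{\|F_L\|_r^\theta}{U_L(\theta,r)}\,\mu(X)\,\mathbb P(dy).$$
Put $\delta_j=\gamma^4/(64j^3)$. Define $S_0=\{o\}$ and $S_j=\{v:p_j(v)\ge\delta_j\}$ for $j\ge1$. The set $S_j$ depends only on $y_{\le j}$ and has at most $1/\delta_j$ elements. Call time $j$ *exposed* if $X_j\in S_j$.

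Consider the last exposed time in $[0,\ell]$. Consider also the first exposed time in $(\ell,L)$, taken to be $L$ if there is none. Since $\sum_t1/(2t^2)<1$, these two times take some pair of values $(s,t)$ on an event $\mathcal E$ with
$$Q(\mathcal E)\ge\frac1{2(\ell+1)t^2}\ge\frac1{4t^3}.$$

Let $Q'=Q(\cdot\mid\mathcal E)$. By (9), the inequality $\theta\le r$ and the chain rule,
$$J_r(Q')\ge\log U_L(\theta,r)-\mathrm{KL}(Q'\|Q)\ge\log U_L(\theta,r)-\log(4t^3). \tag{12}$$

Let $p_j'$ be the analogue of $p_j$ under $Q'$. On $\mathcal E$, no time $j$ with $s<j<t$ is exposed. For such $j$ it follows that $\|p'_j\|_\infty\le\delta_j/Q(\mathcal E\mid y_{\le j})$. Moreover $E_{Q'}[1/Q(\mathcal E\mid y_{\le j})]\le1/Q(\mathcal E)$. Splitting the sum at $j=\gamma t/2$, we obtain
$$\sum_{s<j\le t}E_{Q'}\|p_j'\|_2^2\le1+\sum_{1\le j<t}\min\{1,4t^3\delta_j\}\le1+\gamma t. \tag{13}$$

*Splitting the functional.* Let $Q'_{i,j}$ be the conditional law, under $Q'$ and given $y_{\le i}$, of $(X_i,\dots,X_j)$ and $(y_{i+1},\dots,y_j)$. The term $\log W$ is additive over time intervals. So is the relative entropy, by the chain rule. Also
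$$\mathsf H(X\mid y)\le\mathsf H(X_{[0,s]}\mid y_{\le s})+\mathsf H(X_{[s,t]}\mid y_{\le t})+\mathsf H(X_{[t,L]}\mid y).$$
If $t<L$, it follows that
$$J_r(Q')\le J_1(Q'_{0,s})+E_{Q'}J_1(Q'_{s,t})+E_{Q'}J_r(Q'_{t,L}).$$
The three pieces start in $S_0$, $S_s$ and $S_t$, and each of these sets is fixed by the conditioning. Apply (10) to the outer pieces, and (11) and (13) to the middle one.

If $t=L$, split only at $s$, which gives $J_r(Q')\le J_1(Q'_{0,s})+E_{Q'}J_r(Q'_{s,L})$. Apply (10) to the first piece, and (11) and (13) to the second.

In both cases, combine the result with (12). The polynomial factors total at most $4t^3(64t^3/\gamma^4)^3\le(4t/\gamma)^{12}$. ∎

### B. Proof of Lemma 3

Normalize so that $\|a\|_\theta=1$. Then $a(x)^\theta\le1/N_0$ for all $x$. Write $u=\check U_s(\theta,1)$. The matrix $G^T$ has the law of $\check Z_s$, so each column sum $C(z)$ of $G$ satisfies $\mathbb EC(z)^\theta=u$.

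The entries of $G$ are sums of weights $w=\prod_{j=1}^sD_j(x_j)P(x_j,x_{j+1})$ over paths $(x_1,\dots,x_{s+1})$. For a deterministic set $B\subset\{1,\dots,s\}\times V$, let $G^B$ retain only the paths with $(j,x_j)\notin B$ for all $j$. Put $Y_B=\|aG^B\|_\theta^\theta$. Since $Y_B\le Y_\emptyset$, it suffices to find $B$ with $(\mathbb E\sqrt{Y_B})^2\ge u/4$.

*The mean.* By concavity,
$$(aG^B)(z)^\theta\ge C(z)^{\theta-1}\sum_xa(x)^\theta G^B(x,z).$$
Give each path the mass $\mathbb E[C(x_{s+1})^{\theta-1}w]$. This measure has total mass $Mu$ and is invariant under the automorphisms of $P$. By transitivity, the paths through any given point $(j,v)$ have mass exactly $u$. Therefore
$$\mathbb EY_B\ge u(1-|B|/N_0). \tag{14}$$

If $\mathbb EY_\emptyset\ge ue^{bs/2}$, then (G1) and Jensen's inequality give $(\mathbb E\sqrt{Y_\emptyset})^2\ge u$, and we are done. Assume from now on that $\mathbb EY_\emptyset<ue^{bs/2}$.

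*Removing influential points.* Define $\mu_{j,v}$, which depends on $B$, by
$$\frac{\partial Y_B}{\partial y_j(v)}=\theta\beta\,Y_B\,\mu_{j,v}.$$
For each $j$, the numbers $\mu_{j,v}$ form a probability vector. Concavity gives $Y_{B\cup\{(j,v)\}}\le Y_B(1-\theta\mu_{j,v})$.

Start from $B=\emptyset$. As long as some point satisfies $\mathbb E[Y_B\mu_{j,v}]>e^{-bs}\mathbb EY_B$, add it to $B$. Each addition multiplies $\mathbb EY_B$ by at most $1-\theta e^{-bs}$. After
$$\lfloor(bs/2+\log2)e^{bs}/\theta\rfloor+1\le N_0/2$$
additions we would have $\mathbb EY_B<u/2$, contradicting (14). So the procedure stops earlier, at a set $B$ with
$$\mathbb EY_B\ge u/2,\qquad\mathbb E[Y_B\mu_{j,v}]\le e^{-bs}\,\mathbb EY_B\quad\text{for all }j,v. \tag{15}$$

*The variance.* Let $g=\sqrt{Y_B}$, whose partial derivatives are $\frac12\theta\beta g\mu_{j,v}$. For $p=1+e^{-2\tau}$ we have $2/p-1=\tanh\tau$. Using $\mu_{j,v}^p\le\mu_{j,v}$ and Hölder's inequality,
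$$\|g\mu_{j,v}\|_{L^p}^2\le\mathbb E[g^2\mu_{j,v}]\,(\mathbb E\mu_{j,v})^{\tanh\tau}.$$
For fixed $j$, the numbers $q_v=\mathbb E[g^2\mu_{j,v}]/\mathbb Eg^2$ form a probability vector. By (15), its entries are at most $e^{-bs}$. Jensen's inequality gives
$$\sum_vq_v(\mathbb E\mu_{j,v})^{\tanh\tau}\le\Big(\sum_vq_v\,\mathbb E\mu_{j,v}\Big)^{\tanh\tau}\le e^{-bs\tanh\tau}.$$
Finally, (G3) and $e^{-2\tau}\le(\tanh\tau)'$ yield
$$\operatorname{Var}g\le\frac{bs}2\,\mathbb Eg^2\int_0^1e^{-bsx}\,dx\le\tfrac12\mathbb Eg^2.$$
Hence $(\mathbb Eg)^2\ge\frac12\mathbb EY_B\ge u/4$. ∎

### C. Proof of Proposition 1

First suppose that every row of $P$ equals $\pi$. Put $\xi=\sum_v\pi(v)D_1(v)$. Then $\eta=-\mathbb E\log\xi$, and
$$\rho(A_n(\theta))=(\mathbb E\xi^\theta)^{n-1}R_\theta,\qquad R_\theta=\sum_z\mathbb E(\pi(z)D_1(z))^\theta\ge\mathbb E\xi^\theta.$$
The inequality $e^x\ge1+x+x_+^2/2$ gives
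$$\mathbb E\xi^\theta\ge e^{-\theta\eta+c_2\theta^2},\qquad c_2=\log\big(1+\tfrac12\mathbb E(\log\xi+\eta)_+^2\big)>0. \tag{16}$$
Taking $\theta=1$ shows that $\eta\ge c_2$.

(a) Let $\pi$ put mass $1/2$ on one node $o$ and divide the rest equally. Since $\xi\ge D_1(o)/2$, the constant $c_2$ is bounded below in terms of $\beta$ alone.

Let $\theta_1=1/(4+2\beta^2)$. For $\theta\le\theta_1$ we have $R_\theta\ge M(2M)^{-\theta}e^{-\theta\beta^2/2}\ge\sqrt M$. Hence, for $n\ge2$,
$$\eta+\frac{\log\rho(A_n(\theta))}{n\theta}\ge\frac{c_2\theta}2+\frac{\log M}{2n\theta}\ge\sqrt{\frac{c_2\log M}n}.$$
For $\theta>\theta_1$, the left side is at least $c_2\theta_1$ by (16). This proves the bound on $\eta-\eta_n$.

Here $nh_n\le(n-1)H$ and $H\ge\frac12\log(M-1)$. Theorem 1(b) therefore gives $\eta_n=0$ when $\log(M-1)\ge n\beta^2$.

(b) Take a connected 3-regular graph of girth greater than $2n$. Let $P'$ move to each neighbor with probability $p$ and otherwise stay put. Choose $p\le1/6$ so small that the entropy rate is below $\beta^2/2$. Then $\eta(P')\ge\eta_1(P')>0$, and $\eta_1(P')$ does not depend on the graph.

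Let $P''$ be the $d\times d$ matrix with all entries $1/d$, and let $\eta''$ be its exponent. As $d\to\infty$, $\xi\to1$ in probability while $1/\xi$ stays bounded in $L^2$, so $\eta''\to0$. Fix $d\ge2$ with $\eta''\le\eta_1(P')$, and let $c_2\le\eta''$ be the constant in (16) for $P''$.

Join the two chains by choosing one node in each and moving probability $\zeta<1/(2d)$ from its loop to an edge between them. The resulting $P$ is symmetric and $K$-bounded, with $K=1/\min\{p,\zeta\}$. Its spectral radius $\rho(A_n(\theta))$ is at least $(1-d\zeta)^{n\theta}$ times that of either part.

Under $P'$, at least $2^n$ distinct endpoints are reachable from each node. Its spectral radius is thus at least $2^np^{n\theta}e^{-n\theta\beta^2/2}$. This is at least $1$ for $\theta\le\theta_2:=\log2/(\log(1/p)+\beta^2/2)$. For $\theta>\theta_2$ we use $P''$ and (16). Together these give
$$\eta_n\le\eta''-c_2\theta_2-\log(1-d\zeta).$$

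To bound $\eta$ from below, let $x$ be an endpoint of the joining edge. Group the paths in $Z_N(x,x)$ by their set $J$ of crossing times. Each group contributes at most $\zeta^{|J|}Z_J$. Here $Z_J$ is a product of $|J|$ single factors $D_j(\cdot)$ and of diagonal entries for $P'$ or $P''$, of total length $N-|J|$.

By (2), $\mathbb E\log Z_J\le-\eta''(N-|J|)$. For $0<q\le1$, subadditivity and (G1) give
$$\mathbb EZ_N(x,x)^q\le e^{-qN\eta''+q^2\beta^2N/2}\big(1+\zeta^qe^{q\eta''}\big)^N.$$
So $\eta\ge\eta''-q\beta^2/2-\zeta^qe^{q\eta''}/q$. Choose $q$ and then $\zeta$ small, depending only on $\beta$. Then $\eta-\eta_n\ge c_2\theta_2/2$. ∎

## References

[1] A. Agaskar and Y. M. Lu, "Optimal detection of random walks on graphs: Performance analysis via statistical physics," arXiv:1504.06924, 2015.

[2] D. Bajović, J. M. F. Moura, and D. Vukobratović, "Detecting random walks on graphs with heterogeneous sensors," *IEEE Trans. Inf. Theory*, 2019; arXiv:1707.06900.

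[3] J. Cook and B. Derrida, "Directed polymers in a random medium: 1/d expansion and the n-tree approximation," *J. Phys. A*, vol. 23, 1990.

[4] F. Comets and V. Vargas, "Majorizing multiplicative cascades for directed polymers in random media," *ALEA*, vol. 2, 2006; arXiv:math/0510525.

[5] S. Junk and H. Lacoin, "Coincidence of critical points for directed polymers for general environments and random walks," arXiv:2502.04113, 2025.

[6] C. Cosco, I. Seroussi, and O. Zeitouni, "Directed polymers on infinite graphs," *Commun. Math. Phys.*, 2021; arXiv:2010.09503.

[7] F. Comets, T. Shiga, and N. Yoshida, "Directed polymers in a random environment: Path localization and strong disorder," *Bernoulli*, vol. 9, 2003.

[8] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[9] M. Talagrand, "On Russo's approximate zero-one law," *Ann. Probab.*, vol. 22, 1994.

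[10] I. Benjamini, G. Kalai, and O. Schramm, "First passage percolation has sublinear distance variance," *Ann. Probab.*, vol. 31, 2003.

[11] S. Chatterjee, *Superconcentration and Related Topics*. Springer, 2014.

[12] M. Ledoux, *The Concentration of Measure Phenomenon*. American Mathematical Society, 2001.

[13] E. Nelson, "The free Markoff field," *J. Funct. Anal.*, vol. 12, 1973.
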